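\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\begin{document}

\begin{center}
{\bf COMMUTING PARTIAL DIFFERENTIAL OPERATORS\\ AND THE PAINLEV\'E PROPERTY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Two commuting monic ordinary differential operators of coprime orders come
from an algebraic curve with a sheaf of rank one \cite{BC,K1}. After a
conjugation their coefficients, given at first only as germs, are meromorphic
on the whole plane. G.~Segal and G.~Wilson \cite{SW} explained this by means of
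the tau function on an infinite Grassmannian. In higher rank the property is
lost, since commutative rings then depend on arbitrary functions \cite{K2}.

A.~N.~Parshin \cite{P} proposed to carry this theory to higher dimensions and
constructed the Krichever map for surfaces. His program led to spectral data
for commutative rings of partial differential operators and to a
classification of commutative subrings in a completed ring of operators
\cite{Zh1,KOZ,Zh2}. These results are formal. They do not describe the
coefficients away from the base point.

Our knowledge of that question comes from special families. For
Calogero--Moser operators the coefficients are elliptic functions or their
degenerations \cite{CV,BEG,CEO}. S.~Gravel \cite{G} found commuting operators
in two variables whose coefficients are Painlev\'e transcendents, so there can
be no general formula in theta functions. I.~Marquette and P.~Winternitz
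\cite{MW} conjectured the Painlev\'e property for separable superintegrable
Schr\"odinger operators in the plane, on the evidence of integrals of orders
3, 4 and 5.

We prove that the Painlev\'e property is a general feature of commuting
operators, in any number of variables, of any orders and any rank. We assume
only that the principal symbols have no common zero. They may depend on the
point. They define a classical integrable system, and we call a hypersurface a
{\em wall} if the momentum can be reflected in it with conservation of all the
integrals. Either the walls foliate an open set, or they lie in a fixed
hypersurface. In the second case the coefficients and all joint eigenfunctions
continue meromorphically, after one conjugation, along every path which avoids
this hypersurface (theorem 1 in section 4).

For constant symbols the answer is exact (theorem 2 in section 5). Either the
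commutativity equations have solutions containing an arbitrary function, or
every solution is determined by a finite jet, is meromorphic on $\C^n$ and is
described by an entire tau function. In one variable the second alternative is
the case of coprime orders. We also show that periodicity brings back the
algebraic geometry: if there are no real walls, every system with constant
symbols and analytic periodic coefficients lies in a commutative ring of rank
one (theorem 3 in section 6). This is a counterpart in $n$ variables of
S.~P.~Novikov's theorem on periodic stationary solutions of the KdV hierarchy
\cite{N}. We do not obtain a classification of the rings.

The main idea is the following. At distance $\delta$ from the boundary of a
ball there is a complex tangential disc of radius about $\sqrt\delta$. If the
boundary does not reflect, this single disc controls the divergence of the
formal eigenfunctions. A tau function then continues the system to a whole
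ball of radius about $\sqrt\delta$, which crosses the boundary. Gevrey series
were used in Riemann problems and tau functions by A.~V.~Domrin \cite{D1,D2},
who proved meromorphy in the space variable for soliton equations in dimension
$1+1$ (see also \cite{DSS}). Proposition 2 below is a version of his
construction with a finite radius. Formal eigenfunctions with poles of bounded
order appear in I.~M.~Krichever's work on the Schottky problem \cite{K3}. The
passage from local to global continuation follows the linear theory of
M.~Zerner, J.-M.~Bony and P.~Schapira \cite{Ze,BS,H}.

Sections 1--3 contain the preparations. Examples are given in the appendix.

\section{Axes and walls}

Let $M$ be a connected complex manifold of dimension $n$. We fix holomorphic
functions $p=(p_1,\dots,p_m)$ in involution on $T^*M$, which are homogeneous
polynomials of degrees $d_i\ge1$ on the fibres. They are always assumed to be
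{\em elliptic}:
$$
p_1(x,\xi)=\dots=p_m(x,\xi)=0\quad\Longrightarrow\quad\xi=0 .
$$
Thus every map $p(x,\cdot)$ is finite.
\smallskip

{\sc Definition 1}. A {\em system} on a domain in $M$ is a collection
$L=(L_1,\dots,L_m)$ of commuting scalar differential operators with meromorphic
coefficients and principal symbols $p_i$. It is {\em normalized} if $L_i1=0$
for all $i$.
\smallskip

Conjugation by an arbitrary function preserves systems, so a normalization is
necessary. If $L_i\psi=\mu_i\psi$ and $\psi\not\equiv0$, then the system
$\psi^{-1}(L_i-\mu_i)\psi$ is normalized. We call it a {\em normalization} of
$L$. Its eigenfunctions are ratios of eigenfunctions of $L$. Such a $\psi$
exists near any point where $L$ is holomorphic (see section 2).
\smallskip

{\sc Definition 2}. A nonzero covector $\nu\in T^*_xM$ is an {\em axis} if for
generic $\xi\in T^*_xM$ there is $s\ne0$ such that
$$
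p(x,\xi+s\nu)=p(x,\xi).
$$
A {\em wall} is a locally closed smooth hypersurface all of whose nonzero
conormals are axes. We denote by $\Sigma$ the closure of the union of all walls.
\smallskip

The set of $\xi$ for which such an $s$ exists is constructible. So it lies in a
proper algebraic subset when $\nu$ is not an axis. Suppose, for example, that
$p_1$ is a nondegenerate quadratic form. Then the axes are the non-isotropic
$\nu$ whose orthogonal reflection preserves all the $p_i$, and a wall is the
boundary of a billiard with integrals $p_i$.

\begin{lemma}
The axes form a closed analytic subset $\cA$ of $T^*M\setminus0$. Up to
proportionality there are finitely many of them at each point.
\end{lemma}
{\sc Proof}. Consider the polynomials
$(p_i(x,\xi+s\nu)-p_i(x,\xi))/s$ in $s$. Their coefficients at $s^{d_i-1}$
are $p_i(x,\nu)$, and one of these is nonzero. Hence their common zero set is
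finite over the space of triples $(x,\nu,\xi)$, and its image $\mathcal Z$ is
closed and analytic. A finite map is generically an immersion, so $s=0$ is not
a common root for generic $\xi$. Thus $\nu$ is an axis if and only if
$(x,\nu,\xi)\in\mathcal Z$ for all $\xi$. Finally, non-proportional axes give
distinct points in a generic fibre of $p(x,\cdot)$.
\smallskip

Put $\cA_0=\cA$. Let $\cA_{j+1}\subset\cA_j$ be the set of points where
$\{f,g\}=0$ for all germs $f,g$ vanishing on $\cA_j$. It suffices to test local
generators of the ideal, so these sets are closed and analytic. They are also
conic. The chain is locally stationary, and the ideal of
$\cA_\infty=\bigcap\cA_j$ is closed under Poisson brackets.

\begin{prop}
The set $\Sigma$ is the projection of $\cA_\infty$ to $M$. Either $\Sigma$ is
an analytic hypersurface, possibly empty, or $\Sigma=M$ and the walls foliate
an open subset of $M$.
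\end{prop}
{\sc Proof}. The projectivization of $\cA_\infty$ is finite over $M$, so the
projection is closed and analytic. The conormal bundle of a wall is Lagrangian.
By induction it lies in every $\cA_j$. Hence the projection contains $\Sigma$.

Near its generic points $\cA_\infty$ is a coisotropic manifold, and it is a
line subbundle, without the zero section, over a submanifold $S\subset M$. So
$\dim S\ge n-1$. If $\dim S=n-1$, then $\cA_\infty$ is conic and Lagrangian
there. It is therefore the conormal bundle of $S$, and $S$ is a wall. If
$\dim S=n$, the vector fields annihilated by the line bundle are closed under
commutators. By the Frobenius theorem they are tangent to a foliation, whose
leaves are walls. In both cases $S\subset\Sigma$, and the proposition follows.

\section{Formal eigenfunctions}

We work in a small coordinate ball $U$ around a given point of $M$. Let $d$ be
a common multiple of the $d_i$. Then $n$ generic linear combinations of the
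$p_i^{d/d_i}$ are elliptic near that point. We put them at the beginning of the
list $p$, and we add the same polynomials in the $L_i$ to every system. This
changes neither the axes nor the normalization. So we assume that
$p_1,\dots,p_n$ are already elliptic. From now on an {\em eigenfunction} is a
solution of
$$
L_j\psi=\lambda_j\psi,\quad j=1,\dots,n,\qquad\lambda\in\C^n .
$$

Let $r=d_1\cdots d_n$. The polynomials $p_1(x,\cdot),\dots,p_n(x,\cdot)$ form a
regular sequence. After shrinking $U$ we can choose $r$ monomials $\xi^\beta$,
the first of them equal to $1$, which form a basis of $\C[\xi]$ over
$\C[p_1,\dots,p_n]$ for all $x\in U$. We can also choose a ball
$\Lambda\subset\C^n$ such that for $(x,\lambda)\in U\times\Lambda$ the equations
$p_j(x,\xi)=\lambda_j$, $j\le n$, have $r$ distinct roots $\xi_a(x,\lambda)$.
The symbols are in involution, so $\xi_a=d_x\varphi_a$ for holomorphic
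functions $\varphi_a$. For constant symbols all this holds with $U=\C^n$.

Let $L$ be a system on a domain $\Omega\subset U$, with polar set $\Theta$. By
induction on the order, every differential operator is uniquely a finite sum
$$
\sum c_{\beta\gamma}(x)\,\partial^\beta L_1^{\gamma_1}\cdots L_n^{\gamma_n},
\eqno(1)
$$
in which $|\beta|+\sum d_j\gamma_j$ does not exceed its order. So the
$D$-module of the eigenvalue problem is free of rank $r$ over functions. This
means that $\psi\mapsto Y=(\partial^\beta\psi)$ identifies the eigenfunctions
with the solutions of a flat system
$$
dY=A(x,\lambda)Y. \eqno(2)
$$
The operator $L_i$ acts on $Y$ by a matrix $\hat L_i(x,\lambda)$. Both $A$ and
$\hat L_i$ are polynomial in $\lambda$ and holomorphic outside $\Theta$. The
commuting matrices $\hat L_i$ have a common eigenvector, which gives a joint
eigenfunction of all the $L_i$.

Fix a base point $x_0\notin\Theta$ and let $\varphi_a(x_0,\lambda)=0$. Denote
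by $E(x,\lambda)$ the fundamental matrix of (2) with $E(x_0,\lambda)=1$. It is
entire in $\lambda$, and its first row $\chi=(\chi_\beta)$ is a basis of
eigenfunctions.

For $\lambda\in\Lambda$ put
$$
z\cdot\lambda=(z^{d_1}\lambda_1,\dots,z^{d_n}\lambda_n),\qquad
Z=\diag(z^{|\beta|}),\qquad V=(\xi_a^\beta)_{\beta,a}.
$$
The matrix $V$ is invertible. Replace $\lambda$ by $z\cdot\lambda$ in (2) and
set $Y=ZVy$. By the bound on orders in (1), the system and the matrices
$\hat L_i$ become
$$
dy=\bigl(z\diag(\xi_b)+O(1)\bigr)y,\qquad
\tilde L_i=z^{d_i}\bigl(\diag p_i(x,\xi_b)+O(z^{-1})\bigr). \eqno(3)
$$
All entries here are Laurent polynomials in $z$.

\begin{lemma}
For each $a$ the system (3) has a unique formal solution
$e^{z\varphi_a}y^{(a)}$ with $y^{(a)}\in\cO[[z^{-1}]]^r$ whose $a$-th
component equals $1$ at $x_0$. Its leading coefficient is a nowhere vanishing
multiple of the $a$-th coordinate vector. Its coefficients are holomorphic on
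the product of $\Lambda$ and the universal cover of $\Omega\setminus\Theta$.
Every solution in $e^{z\varphi_a}\cO((z^{-1}))^r$ is a multiple of this one by
an element of $\C((z^{-1}))$.
\end{lemma}
{\sc Proof}. It is enough to work locally in $(x,\lambda)$. Choose a constant
vector $v$ for which the $\xi_b(v)$ are distinct. There is a gauge
transformation $1+O(z^{-1})$ which makes the equation along $v$ diagonal. Its
coefficients are found one by one, dividing by $\xi_b(v)-\xi_c(v)$. Let $f$ be
an off-diagonal entry of the transformed equation along another constant
vector. Flatness gives
$\partial_vf=(z\xi_b(v)-z\xi_c(v)+O(1))f$, and the highest power of $z$ shows
that $f=0$. So (3) splits into flat scalar equations
$dy^b=(z\xi_b+O(1))y^b$, for which the assertions are clear.
\smallskip

Let $\Phi=V\,(y^{(1)},\dots,y^{(r)})\in GL_r(\cO[[z^{-1}]])$. Let $w=(w_a)$
be its first row, and write $w_a=\sum_k w_{a,k}(x,\lambda)z^{-k}$. The series
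$\psi_a=e^{z\varphi_a}w_a$ are formal eigenfunctions, and
$$
(\partial^\beta\psi_a)_{\beta,a}=Z\Phi e^{z\varphi},\qquad
\varphi=\diag(\varphi_a). \eqno(4)
$$
By lemma 2, any operator $Q$ commuting with $L_1,\dots,L_n$ satisfies
$$
Q\psi_a=\mu\psi_a,\qquad \mu=\mu(Q,a,\lambda)\in\C((z^{-1})). \eqno(5)
$$
For $Q=L_i$ the series $\mu$ is an eigenvalue of $\tilde L_i(x_0,z)$. It is
therefore algebraic over $\C(z)$ and converges for large $z$. Its coefficient
at $z^{d_i}$ is $p_i(x,\xi_a)$.
\smallskip

{\sc Definition 3}. A system on $\Omega$ is {\em tame} if
\begin{quotation}
i) all eigenfunctions are single-valued and meromorphic on $\Omega$;

ii) for every $\lambda\in\Lambda$ the same is true of all $w_{a,k}$, and along
each irreducible hypersurface the orders of their poles are bounded
independently of $k$.
\end{quotation}

The definition does not depend on $x_0$. By (4), condition ii) then holds for
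the coefficients of $y^{(a)}$ as well. Tameness is preserved by restriction and
by gluing along a connected intersection. A holomorphic system on a convex
domain is tame, and so are its normalizations.

\begin{lemma}
Let $L$ be a holomorphic germ of a system at a point $x_0$ of a domain
$\Omega\subset U$. Suppose that for every $\lambda$ in a nonempty open set
$\Lambda'\subset\Lambda$ the germs $\chi_\beta$ and $w_{a,k}$ extend
meromorphically to $\Omega$, with poles bounded as in ii). Then $L$ extends to
a tame system on $\Omega$. Every germ of an operator commuting with $L$ also
extends meromorphically to $\Omega$.
\end{lemma}
{\sc Proof}. Let $Q$ commute with $L$. Expand the equations (5), for all $a$
and all $\lambda\in\Lambda'$, in powers of $z$. We get linear equations for the
finitely many coefficients of $Q$, over the field of meromorphic functions on
$\Omega$. Their solution in the field of germs is unique. Indeed, if an
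operator kills all these $\psi_a$, its principal symbol vanishes on the open
set of covectors $\xi_a(x,\lambda)$. So the solution lies in the smaller field.
In particular $L$ extends to $\Omega$. Let $\Theta$ be its polar set.

The functions $w_{a,k}$ are single-valued on $\Omega\setminus\Theta$ for
$\lambda\in\Lambda'$, hence for all $\lambda\in\Lambda$. Fix a component of
$\Theta$. Let $\Lambda_N$ be the set of $\lambda$ for which all $w_{a,k}$ have
poles of order at most $N$ at the smooth points of $\Theta$ on this component.
It is given by the vanishing of Laurent coefficients, so it is closed and
analytic. The sets $\Lambda_N$ cover $\Lambda'$. By Baire's theorem one of them
has an interior point, and then it equals $\Lambda$. The singular set of
$\Theta$ has codimension at least two and is removable. This proves ii). The
same argument for $\chi$, with $\C^n$ in place of $\Lambda$, proves i).

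\section{Tau function for divergent series}

Denote by $\cG_s$ the Banach space of series $g=\sum_{k\ge0}g_kz^{-k}$ with the
norm $\sup|g_k|s^k/k!$. Denote by $\cE_\varepsilon$ the Banach space of entire
functions $f=\sum_{j\ge0}f_jz^j$ with the norm $\sup|f_j|\,j!/\varepsilon^j$.
The subscripts $+$ and $-$ will mean the parts of a series containing the
nonnegative and the negative powers of $z$.

Since $\sum_{0<j<k}\binom kj^{-1}\to0$, multiplication is continuous in
$\cG_s$. If a matrix from $GL_r(\C[[z^{-1}]])$ has entries in $\cG_s$, then so
has its inverse. Indeed, let $n_k$ be the norm of the $k$-th coefficient of the
inverse, multiplied by $s^k/k!$. The recursion for the inverse gives
$n_k\le C+o(1)\max_{j<k}n_j$.

Let $\varepsilon<s$. The products $fg$ are defined coefficientwise and give
continuous bilinear maps
$$
\cE_\varepsilon\times\cG_s\to\cE_\varepsilon,\quad(f,g)\mapsto(fg)_+,\qquad
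\cE_\varepsilon\times\cG_s\to\cG_{s-\varepsilon},\quad(f,g)\mapsto(fg)_- .
\eqno(6)
$$
This follows from the relations
$$
\sum_k\frac{\varepsilon^{j+k}}{(j+k)!}\,\frac{k!}{s^k}\le
\frac s{s-\varepsilon}\,\frac{\varepsilon^j}{j!},\qquad
\sum_j\frac{\varepsilon^j}{j!}\,\frac{(j+k)!}{s^{j+k}}=
\frac s{s-\varepsilon}\,\frac{k!}{(s-\varepsilon)^k}.
$$

Consider the spaces of rows $H_+=\C[z]^r$ and $H_-=z^{-1}\C[[z^{-1}]]^r$. A
matrix $\Phi_0\in GL_r(\C[[z^{-1}]])$ defines a point $W=H_+\Phi_0$ in the big
cell of the Sato Grassmannian. For $t\in\C^r$ we write
$e^{zt}=\diag(e^{zt_a})$.

\begin{prop}[{\sc Tau function}]
Let the entries of $\Phi_0$ belong to $\cG_R$. There are matrices $F(t,z)$ and
$G(t,z)$ such that the rows of $F-1$ lie in $H_-[[t]]$, the rows of $G$ lie in
$H_+[[t]]$, and
$$
Fe^{zt}=G\Phi_0 .
$$
There is a holomorphic function $\tau$ on the polydisc $|t_a|<R/4$, with
$\tau(0)=1$, such that all coefficients of $\tau F$ in $z$ are holomorphic on
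the polydisc, and $\tau G$ is holomorphic on its product with $\C$.
\end{prop}
{\sc Proof}. We look for a row $f=c+f_-$, with given $c\in\C^r$, such that
$u=fe^{zt}$ satisfies $(u\Phi_0^{-1})_-=0$. This condition is equivalent to
$u_-=-(u_+\Phi_0^{-1})_-\Phi_0$. The map $g\mapsto(ge^{-zt})_-$ is a bijection
of $H_-[[t]]$ and takes $u_-$ to $f_-$. So the condition becomes
$$
(1-K_t)f_-=K_tc,\qquad
K_tf=-\Bigl(\bigl((fe^{zt})_+\Phi_0^{-1}\bigr)_-\,\Phi_0\,e^{-zt}\Bigr)_- .
\eqno(7)
$$
The functions $e^{\pm zt_a}\in\cE_{R/4}$ depend holomorphically on $t$ in the
polydisc. By (6), the operator $K_t$ is a composition of bounded maps
$$
\cG^r_{R/3}\to\cE^r_{R/4}\to\cG^r_{3R/4}\to\cG^r_{3R/4}\to\cG^r_{R/2},
$$
and it is holomorphic in $t$.

Let $\mathcal H\subset H_-\cap\cG^r_{R/3}$ be the Hilbert space with squared
norm $\sum|f_k|^2(R/3)^{2k}/k!^2$. The embedding of $H_-\cap\cG^r_{R/2}$ into
$\mathcal H$ is a sum of operators of rank $r$ with norms $O((2/3)^k)$. Hence
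$K_t$ is a holomorphic family of trace class operators on $\mathcal H$, and
$K_0=0$ there. By Fredholm's theory \cite[ch.~5]{S}, the function
$\tau(t)=\det(1-K_t)$ and the operator $\tau(t)(1-K_t)^{-1}$ are holomorphic.

This solves (7), and the Taylor series of the solution at $t=0$ solves (7)
formally. Letting $c$ run over the coordinate vectors we get the rows of $F$.
The rows of $G$ are $(u_+\Phi_0^{-1})_+\in\cE^r_{R/4}$.

\begin{prop}[{\sc Reconstruction}]
Let $L$ be a normalized holomorphic germ at $x_0$, and let $\lambda\in\Lambda$.
Suppose that $\Phi_0=\Phi(x_0,z)$ has entries in $\cG_R$. Let $\Omega\subset U$
be a domain containing $x_0$ on which all $|\varphi_a|<R/4$. Then there is a row
$c(x)$, meromorphic on $\Omega$, such that
$$
w(x,z)=c(x)F(\varphi(x),z),\qquad
\chi(x,z\cdot\lambda)\,Z=c(x)G(\varphi(x),z). \eqno(8)
$$
In particular, $\chi(\cdot,\lambda)$ and the $w_{a,k}$ extend meromorphically
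to $\Omega$, and their poles are bounded by those of $c/\tau(\varphi)$.
\end{prop}
{\sc Proof}. We compute in the ring $\C((z^{-1}))[[x-x_0]]$. The Taylor
coefficients of $E=E(x,z\cdot\lambda)$ and of $E^{-1}$ are polynomials in $z$.
By (4),
$$
Z\Phi e^{z\varphi}=EZ\Phi_0, \eqno(9)
$$
since both sides solve (2) and agree at $x_0$. The first row of (9) is
$we^{z\varphi}=\chi Z\Phi_0$. Let $c(x)$ be the coefficient of $z^0$ in $w$.
The Taylor coefficients of lowest degree of $w-cF(\varphi,z)$ lie in
$H_-\cap W=0$. This proves (8) near $x_0$, and it remains to continue $c$.

By (8), the row $c$ satisfies a finite system of linear equations
$$
(cG)_\beta\equiv0\pmod{z^{|\beta|}},\qquad (cG)_0\big|_{z=0}=1. \eqno(10)
$$
The last equation holds because the normalization gives $\chi_0(x,0)=1$. The
coefficients of (10) are meromorphic on $\Omega$. So it is enough to show that
the solution is unique among germs.

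Let $c'$ be a holomorphic germ solving the homogeneous system. Then
$c'G=\chi'Z$, where $\chi'$ has polynomial Taylor coefficients. The same holds
for $g=\chi'E^{-1}$. By (9),
$$
c'F=\chi'Z\Phi_0e^{-z\varphi}=gZ\Phi .
$$
Hence $gZ=c'F\Phi^{-1}$ has no positive powers of $z$. Only the first monomial
$\xi^\beta$ has degree zero, so $g=(g_0(x),0,\dots,0)$ and $\chi'=g_0\chi$. The
last homogeneous equation gives $g_0=0$. Thus $c'=0$.
\smallskip

The next lemma provides the hypothesis of proposition 3. The essential point
is that $R$ depends neither on the size of the lower terms nor on their poles.

\begin{lemma}[{\sc Estimate on a disc}]
Let $y=\sum_{k\ge0}y_k(\zeta)z^{-k}$ be a column whose coefficients are
holomorphic near the disc $|\zeta|\le\rho$, and let $y^a(0,z)=1$. Suppose that
$$
y'=\Bigl(z\diag(\kappa_b(\zeta))+\sum_{j\ge0}\Gamma_j(\zeta)z^{-j}\Bigr)y,
$$
where the $\kappa_b$ are holomorphic, $\kappa_a=0$, and
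$|\kappa_b|\ge\kappa>0$ for $b\ne a$. Suppose that the $\Gamma_j$ are
holomorphic outside a finite set $S\not\ni0$, and that on each compact subset
of the disc missing $S$ we have $|\Gamma_j|\le C^{j+1}$ for some $C$. Then the
entries of $y(0,z)$ belong to $\cG_R$ with $R=\kappa\rho/9$.
\end{lemma}
{\sc Proof}. We have $y_0^b=0$ for $b\ne a$, and
$(y_0^a)'=\Gamma_0^{aa}y_0^a$. So $y_0^a$ has no zeros outside $S$. The other
equations can be written as
$$
\kappa_by^b_{i+1}=(y_i^b)'-\sum_{j=0}^i(\Gamma_jy_{i-j})^b\qquad(b\ne a),
\eqno(11)
$$
$$
y_0^a\,(y_i^a/y_0^a)'=\sum_{b\ne a}\Gamma_0^{ab}y_i^b+
\sum_{j=1}^i(\Gamma_jy_{i-j})^a,\qquad y_i^a(0)=0\quad(i\ge1). \eqno(12)
$$
Choose a compact set $J\subset(0,\rho]$ of measure greater than $\rho/2$ which
contains no absolute value of a point of $S$. Choose a radius $\sigma$ of the
disc which misses $S$. The union of $\sigma$ and the circles $|\zeta|\in J$ is
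compact and misses $S$.

Fix $k$. There are points $s_0>\dots>s_k$ of $J$ with
$s_i-s_{i+1}\ge\rho/(2k)$. Put
$$
f_i=\max_{b\ne a}\max_{|\zeta|\le s_i}|y_i^b|,\qquad
g_i=\max_{|\zeta|\le s_i}|y_i^a|,\qquad q=\frac{3k}{\kappa\rho}.
$$
The maxima are attained on the boundary circles. We estimate (11) on the circle
of radius $s_{i+1}$ by Cauchy's inequality. We integrate (12) along $\sigma$
and then along the circle of radius $s_i$. This gives
$$
f_{i+1}\le\tfrac23\,qf_i+\sum_{j=0}^iC^{j+1}(f_{i-j}+g_{i-j}),\qquad
g_i\le Cf_i+\sum_{j=1}^iC^{j+1}(f_{i-j}+g_{i-j}),
$$
the second inequality for $i\ge1$. Here $f_0=0$, $g_0\le C$, and the new
constant $C$ does not depend on $i$ or $k$.

For large $k$ we get by induction $f_i\le q^i$ and $g_i\le2Cq^i$. Indeed, if
$q\ge2C$, the inductive hypothesis bounds the two sums by $O(q^i)$ and
$O(q^{i-1})$, with constants depending only on $C$. Finally,
$q^k\le k!\,(9/(\kappa\rho))^k$.

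\section{Painlev\'e property for dimension $n$}

We identify a complex covector $\nu$ with the real covector $\re\nu$. If $\nu$
is conormal to a sphere, then $\ker\nu$ is its complex tangent hyperplane.

\begin{prop}[{\sc Crossing a sphere}]
Let $L$ be a normalized tame system on an open ball $B\subset U$. Suppose that
the conormal $\nu$ to $\partial B$ at a point $x_*\in U$ is not an axis. Then
$L$ extends to a tame system on $B\cup B'$, where $B'$ is a ball containing
$x_*$.
\end{prop}
{\sc Proof}. {\bf Step I}. For $a\ne b$ consider the linear function
$$
\kappa_{ab}=(\xi_b-\xi_a)(v)+\sum_i\gamma_i\bigl(p_i(x,\xi_b)-p_i(x,\xi_a)\bigr)
$$
of $(v,\gamma)\in\ker\nu\times\C^m$. It vanishes identically only when
$\xi_b-\xi_a$ is a multiple of $\nu$ and $p(x,\xi_b)=p(x,\xi_a)$. Since $\nu$
is not an axis, this does not happen for $x=x_*$ and generic
$\lambda\in\Lambda$. So we can fix $(v,\gamma)$ with $|v|\le1$, a ball $U'$
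around $x_*$, a nonempty open set $\Lambda'\subset\Lambda$ and constants
$\kappa,C_1>0$ such that
$$
|\kappa_{ab}|\ge\kappa,\qquad|\xi_a|\le C_1\qquad\mbox{on }U'\times\Lambda'.
$$

{\bf Step II}. Let $\ell$ be the radius of $B$, let $\delta>0$ be small, and put
$\rho=\sqrt{\ell\delta}$. Take the point $x_0$ on the inner normal at distance
$\delta$ from $x_*$. The disc $x_0+\zeta v$, $|\zeta|\le\rho$, lies in
$B\cap U'$, because $(\ell-\delta)^2+\rho^2<\ell^2$. Move $x_0$ slightly, so
that this remains true, $|x_0-x_*|<2\delta$, and $x_0$ is not in the polar set
$\Theta$. We use $x_0$ as the base point.

Let $h$ be a holomorphic function on $B$ with zero set $\Theta$ and
$h(x_0)=1$. Fix $\lambda\in\Lambda'$ and $a$. By tameness there is $N$ such that
all coefficients of $y=h^Ny^{(a)}$ are holomorphic near the disc. By (3) and
(5), on the disc we have
$$
y'=\bigl(z\diag((\xi_b-\xi_a)(v))+Nh'/h+O(1)\bigr)y,\qquad
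(\tilde L_i-\mu_i(z))y=0,
$$
where the series $\mu_i$ converge. Add
$\sum\gamma_iz^{1-d_i}(\tilde L_i-\mu_i)y$ to the right side of the first
equation. We obtain an equation as in lemma 4, with $\kappa_b=\kappa_{ab}$.
Therefore $\Phi(x_0,z)$ has entries in $\cG_R$, $R=\kappa\rho/9$, for all
$\lambda\in\Lambda'$.

{\bf Step III}. Let $B'$ be the ball with centre $x_0$ and radius
$$
\frac R{4C_1}=\frac{\kappa\sqrt{\ell\delta}}{36\,C_1}.
$$
For small $\delta$ it lies in $U'$ and its radius exceeds $2\delta$, so it
contains $x_*$. On $B'$ we have $|\varphi_a|<R/4$ for all
$\lambda\in\Lambda'$. By proposition 3 and lemma 3, the germ of $L$ at $x_0$
extends to a tame system on $B'$. Since $B\cap B'$ is connected, the two
systems glue.
\medskip

Let now $L$ be a normalized holomorphic germ at a point $o\in U$. Denote by
$\Omega^*$ the union of all convex domains in $U$ which contain $o$ and to which
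$L$ extends as a tame system. These extensions glue to a tame system on the
star-shaped domain $\Omega^*$. Put $X=U\setminus\Omega^*$.

\begin{lemma}
Let $B\subset\Omega^*$ be a ball, and let $\nu$ be the conormal to
$\partial B$ at a point $x_*\in X$. If $\re\nu(x_*-o)\ne0$, then $\nu$ is an
axis.
\end{lemma}
{\sc Proof}. Suppose it is not, and take $B'$ from proposition 4. The real line
through $o$ and $x_*$ is transversal to $\partial B$, so it enters $B$ on one
side of $x_*$. This is the side of $o$, since $\Omega^*$ is star-shaped and does
not contain $x_*$. Choose $x'\in B\cap B'$ between $o$ and $x_*$. For small
$\varepsilon$, the $\varepsilon$-neighbourhoods of the segments $[o,x']$ and
$[x',x_*]$ lie in $\Omega^*$ and $B'$ respectively. They intersect in a ball
contained in $B\cap B'$. So $L$ extends tamely to their union, which is convex.
Then $x_*\in\Omega^*$, a contradiction.
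\smallskip

We shall use the following theorem of Bony \cite[corollary 8.5.10]{H}. Let $X$
be a closed subset of a domain in a Euclidean space. Let $N(X)$ be the set of
nonzero conormals, at points of $X$, to spheres whose interiors are disjoint
from $X$. Then the smooth functions on the punctured cotangent bundle which
vanish on $N(X)$ are closed under the Poisson bracket.

\begin{theorem}[{\sc Painlev\'e property}]
Let $p_1,\dots,p_m$ be elliptic symbols in involution on a complex manifold
$M$, and let $\Sigma$ be the closure of the union of their walls. Then every
germ of a normalized system at a point of $M\setminus\Sigma$ continues
meromorphically along every path in $M\setminus\Sigma$. So do all its joint
eigenfunctions and all differential operators commuting with it.
\end{theorem}
{\sc Proof}. A path is covered by a finite chain of balls $U$ as in section 2,
disjoint from $\Sigma$. In passing from one ball to the next we can choose a
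base point which is not a pole. By lemma 3, it is enough to prove that
$\Omega^*=U$ for a normalized holomorphic germ at any point $o\in U$.

Let $N'\subset N(X)$ be the part where $\re\nu(x-o)\ne0$. Lemma 5 says that
$N'\subset\cA_0$. Assume that $N'\subset\cA_j$. Let $f,g$ be holomorphic near a
point of $N'$ and vanish on $\cA_j$. Multiply $\re f$ and $\re g$ by a cut-off
function which equals $1$ near this point and has small support. The products
vanish on $N(X)$. Near the point their real Poisson bracket is $\re\{f,g\}$,
and by Bony's theorem it vanishes at the point. Replacing $f$ by $if$ we get
$\{f,g\}=0$ there. Thus $N'\subset\cA_{j+1}$. By induction
$N'\subset\cA_\infty$, and by proposition 1 the set $N'$ is empty.

Suppose that $X\ne\emptyset$. Among the balls $o+s(U-o)$, $0<s<1$, take the
largest one disjoint from $X$. Its boundary meets $X$, and $o$ lies inside it.
This gives a point of $N'$. The contradiction proves the theorem.

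\begin{coroll}
Let $p_1$ be a nondegenerate quadratic form, with Laplace--Beltrami operator
$\Delta$. Let $L$ be a germ of a system with $L_1=\Delta+u$. Then the potential
$u$ and the coefficients of all the $L_i$ continue meromorphically along every
path in $M\setminus\Sigma$.
\end{coroll}
{\sc Proof}. A normalization turns $L_1$ into
$\Delta+2\,\mathrm{grad}\log\psi$. So $d\log\psi$ continues meromorphically,
and we can conjugate back.
\smallskip

{\sc Remark 1}. Proposition 4 applies also when $\Sigma=M$. Let a system be
holomorphic, possibly multivalued, outside a smooth hypersurface. Near a point
where the conormal is not an axis, its normalization is meromorphic together
with all its eigenfunctions. This may be compared with a theorem of
K.~Taniguchi \cite{T}. He showed that a generic inverse square pole of a
potential along a hyperplane forces the constant symbol of any commuting
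operator to be invariant under the reflection.

\section{Constant symbols}

From now on $M=U=\C^n$ and the symbols do not depend on $x$. The axes form
finitely many lines, and the walls are pieces of the hyperplanes
$\nu(x)=\mathrm{const}$. For $n=1$ there are no axes exactly when the $d_i$ are
coprime.

\begin{theorem}
Let the symbols be constant and elliptic.
\begin{enumerate}
\item Let a system be holomorphic on a convex domain $\Omega$. Then its
normalization extends meromorphically, with all its eigenfunctions, to
$$
\hat\Omega=\{x\in\C^n:\ \nu(x)\in\nu(\Omega)\mbox{ for every axis }\nu\}.
$$
\item The following conditions are equivalent:
\begin{quotation}
i) there are no axes;

ii) every normalized germ extends meromorphically to $\C^n$;

iii) for some $N$, every normalized system with coefficients in $\C[[x]]$ is
determined by the $N$-jets of its coefficients.
\end{quotation}
\item Under these conditions, for every normalized holomorphic germ at $x_0$
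and every $\lambda\in\Lambda$ the function $\tau$ is entire on $\C^r$. The
formulas (8) hold on $\C^n$, with the linear phases
$\varphi_a=\xi_a(x-x_0)$.
\end{enumerate}
\end{theorem}
{\sc Proof}. {\bf Step I}. The normalization is tame on $\Omega$. Choose a
point $o\in\Omega$ which is not a pole, so that $\Omega\subset\Omega^*$. Let
$x'\in\hat\Omega$. For each line of axes choose $x_\nu\in\Omega$ with
$\nu(x_\nu)=\nu(x')$. Take a compact convex set $\cK\subset\Omega$ which has
$o$ and all $x_\nu$ in its interior. For $0\le s\le1$ let $\cK_s$ be the closed
$\varepsilon$-neighbourhood of the convex hull of $\cK$ and $o+s(x'-o)$. We
take $\varepsilon$ so small that $\cK_0\subset\Omega$.

Suppose that $x'\in X$, and take the least $s$ for which $\cK_s$ contains a
point $x_*\in X$. The interior of $\cK_s$ lies in $\Omega^*$ and contains a
ball of radius $\varepsilon$ with $x_*$ on its boundary. Let $\nu$ be the outer
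conormal. Then $\re\nu$ attains its maximum on $\cK_s$ at $x_*$, and $\nu$ is
an axis by lemma 5. But for an axis, $\nu(o+s(x'-o))$ is an interior point of
$\nu(\cK)$. So the maximum is attained only on $\cK_0\subset\Omega$. This
contradiction proves assertion 1 and the implication i)$\Rightarrow$ii).

{\bf Step II}. If there are no axes, the system is tame on $\C^n$. Choose $v$
with distinct $\xi_a(v)$ and put $\gamma=0$. Step II of proposition 4 now
applies to the disc $x_0+\zeta v$ of any radius. So $\Phi_0$ has entries in
$\cG_R$ for all $R$. The determinant $\tau$ is the sum of the principal minors
of $-K_t$ in the monomial basis, so it does not depend on $R$. This proves
assertion 3.

{\bf Step III}. Suppose that there is an axis, say $\nu=dx_1$. Put
$\xi'=(\xi_2,\dots,\xi_n)$ and $k=\C(\xi')$, where the $\xi_j$ now denote
coordinates. The $p_i$ generate a proper subfield of $k(\xi_1)$. By the
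polynomial form of L\"uroth's theorem, $p_i=q_i(h)$ for some polynomials $q_i$
over $k$ and a monic $h\in k[\xi_1]$ of degree at least two with $h(0)=0$.

One of the $p_i$ is, up to a constant, monic of degree $d_i$ in $\xi_1$, and $h$
divides $p_i-p_i|_{\xi_1=0}$. By Gauss's lemma $h$ is a homogeneous element of
$\C[\xi]$. Division by $h$ shows that the $q_i$ are weighted homogeneous
polynomials in $h$ and $\xi'$. So for any function $u$ the operators
$$
L_i=q_i\bigl(h(\partial)+u(x_1)\partial_1,\ \partial_2,\dots,\partial_n\bigr)
$$
form a normalized system. For the index $i$ just chosen, a nonzero multiple of
$u$ is a coefficient of $L_i$. Thus ii) and iii) both fail.

{\bf Step IV}. It remains to prove i)$\Rightarrow$iii). Give $x_j$ weight $1$
and $\partial_j$ weight $-1$. Write $L_i=\sum_{k\ge0}L_i^{(k)}$, where
$L_i^{(k)}$ has weight $k-d_i$ and $L_i^{(0)}=p_i(\partial)$. For two distinct
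normalized systems take the least $k$ at which they differ. The differences
$P_i$ of their components satisfy
$$
[p_i(\partial),P_j]=[p_j(\partial),P_i],\qquad
\mathrm{ord}\,P_i<d_i,\qquad P_i1=0. \eqno(13)
$$
This is a linear system with constant coefficients for the coefficients of the
$P_i$. We claim that it has no nonzero solution
$P_i=e^{\nu(x)}\alpha_i(\partial)$ with $\nu\ne0$.

Put $\delta_i=p_i(\xi+\nu)-p_i(\xi)$. These polynomials have no common factor.
Otherwise $p(\xi+\nu)=p(\xi)$ on a hypersurface. By homogeneity, the pairs
$(\xi,s)$ with $s\ne0$ and $p(\xi+s\nu)=p(\xi)$ would then form a set of
dimension $n$. It has finite fibres over $\xi$, so $\nu$ would be an axis.

Now (13) gives $\delta_i\alpha_j=\delta_j\alpha_i$. Hence $\alpha_i=g\delta_i$
for a polynomial $g$. Take $i$ with $p_i(\nu)\ne0$. Then
$\deg\delta_i=d_i-1$, so $g$ is constant. Since $\delta_i(0)\ne0$ and
$\alpha_i(0)=0$, we get $g=0$.

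Thus the matrix of the system (13) is injective at every $\nu\ne0$. By the
Nullstellensatz its maximal minors generate an ideal containing all monomials
of some degree $N$. These minors annihilate every solution. So the
coefficients of the $P_i$ are polynomials of degree less than $N$, and the two
systems have different $N$-jets. The theorem is proved.

\section{Periodic coefficients}

A commutative ring of operators has {\em rank one} if its generic joint
eigenspace is one-dimensional. A system contained in such a ring is called
{\em algebraically integrable} \cite{CV,BEG}. This property is known for
systems on an abelian variety with regular singularities and trivial local
monodromy \cite{CEO}. The following theorem needs only $n$ periods.

\begin{theorem}
Let $L$ be a system with constant elliptic symbols and $\Z^n$-periodic
coefficients, defined near $\R^n$. Assume one of the following:
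\begin{quotation}
i) the coefficients are holomorphic, and there are no real axes;

ii) the system is normalized, and there are no axes.
\end{quotation}
Then there is an operator $Q$ with periodic coefficients, commuting with $L$,
such that the ring $\C[L_1,\dots,L_m,Q]$ has rank one.
\end{theorem}
{\sc Proof}. In both cases all eigenfunctions are single-valued and meromorphic
on a convex tube around $\R^n$. In case ii) this follows from theorem 2. So the
translations by the basis vectors $\epsilon_j\in\Z^n$ act on the spaces of
eigenfunctions. They commute with each other and with the $L_i$.

Consider the points $x$ for which the real lines $x+\R\epsilon_j$ miss the
polar set. They form a nonempty open set, and we take the base point $x_0$ in
it. For such $x$ the translations act on $Y(x)$ by matrices $T_j(x,\lambda)$,
entire in $\lambda$. Let $\cT(x,\lambda)$ be the commutative algebra generated
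by the $T_j$ and the $\hat L_i$.

{\bf Step I}. There is a nonempty open set $\Lambda'\subset\Lambda$ on which,
for every $a\ne b$, either $p(\xi_a)\ne p(\xi_b)$ or $\xi_a-\xi_b$ is not
proportional to a real covector. Indeed, suppose both conditions fail on an open
set. The direction of $\xi_a-\xi_b$ is real there and holomorphic in $\lambda$.
So it is constant, and it is a real axis.

{\bf Step II}. Fix $x$ as above and $\lambda\in\Lambda'$. We claim that for
large $z$ the algebra $\cT(x,z\cdot\lambda)$ is spanned by $r$ projectors
$\Pi_a$ of rank one, and that $(ZV)^{-1}\Pi_aZV$ tends to the $a$-th coordinate
projector as $z\to\infty$.

We work in the frame (3) and in a narrow sector around an arbitrary direction
$\arg z=\theta$. For $a\ne b$ we shall find a projector in $\cT$ which tends to
a diagonal matrix with $1$ in place $a$ and $0$ in place $b$. The product of
these over $b$ is $\Pi_a$. A commutative algebra containing $r$ independent
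projectors of rank one is their span, so the claim will follow.

If $p_i(\xi_a)\ne p_i(\xi_b)$, take a spectral projector of
$z^{-d_i}\tilde L_i$. Otherwise, by step I, there is $j$ such that the numbers
$\alpha_c=\re(e^{i\theta}\xi_c(\epsilon_j))$ are different for $c=a$ and $c=b$.
Choose $\alpha$ between them, distinct from all the $\alpha_c$. On the line
$x+s\epsilon_j/|z|$, $s\in\R$, the vector $\eta=e^{-\alpha s}y$ satisfies
$$
\frac{d\eta}{ds}=\Bigl(\frac z{|z|}\diag(\xi_c(\epsilon_j))-\alpha+
O(|z|^{-1})\Bigr)\eta ,
$$
uniformly in $s$. This is a small perturbation of a constant diagonal system
whose eigenvalues stay away from the imaginary axis. By the roughness theorem
\cite{Co} it has an exponential dichotomy on $\R$, with projectors within
$O(|z|^{-1})$ of the diagonal ones. The equation is periodic, so these
projectors are spectral projectors of $T_j$. They belong to $\cT$, and one of
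them is the required one.

{\bf Step III}. The algebra $\cT(x_0,\lambda)$ is spanned by finitely many
monomials in the generators, and these are entire in $\lambda$. By step II its
generic dimension is $r$. So it defines a meromorphic map from $\C^n$ to the
Grassmannian of $r$-dimensional spaces of matrices. We show that this map is
rational.

Let $f$ be a ratio of two Pl\"ucker coordinates. For generic
$\lambda\in\Lambda'$ the curve $z\mapsto\cT(x_0,z\cdot\lambda)$ has a limit at
infinity after conjugation by $ZV$. Hence $f(z\cdot\lambda)$ is rational in
$z$. Expanding the numerator and denominator at $z=0$, we get
$$
f(z\cdot\lambda)=\sum_{k\ge k_0}f_k(\lambda)z^k,\qquad f_k\in\C(\lambda),
$$
for $\lambda$ outside a hypersurface. By Kronecker's criterion the infinite
Hankel matrix $(f_{k_0+i+j}(\lambda))$ has finite rank for generic
$\lambda\in\Lambda'$. By Baire's theorem the rank is bounded on an open set.
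So it is finite over $\C(\lambda)$. The same criterion now shows that
$f(z\cdot\lambda)$ is rational in $(z,\lambda)$. Thus $f$ is rational.

Consequently there is a polynomial matrix $\hat Q(\lambda)$ which for generic
$\lambda$ belongs to $\cT(x_0,\lambda)$ and has simple spectrum.

{\bf Step IV}. Put
$\hat Q(x,\lambda)=E(x,\lambda)\hat Q(\lambda)E(x,\lambda)^{-1}$. This matrix
is meromorphic in $x$ and entire in $\lambda$. It is periodic in $x$, because
$\hat Q(\lambda)$ commutes with the $T_j$. For $x$ near $x_0$ it commutes with
$\cT(x,\lambda)$. So for $\lambda\in\Lambda'$ and large $z$,
$$
\hat Q(x,z\cdot\lambda)=\sum_a\mu_a\Pi_a,
$$
where the $\mu_a$ are the eigenvalues of $\hat Q(z\cdot\lambda)$. By step II
this is $O(|z|^N)$, with $N$ independent of $x$ and $\lambda$. Hence the
weighted homogeneous components of $\hat Q(x,\lambda)$ of degree greater than
$N$ vanish, and it is a polynomial in $\lambda$.

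Write its first row as $\sum_\gamma c_{\beta\gamma}(x)\lambda^\gamma$ and define
$Q$ by formula (1). Then $Q$ acts on each space of eigenfunctions by the matrix
$\hat Q(\lambda)$. The commutators $[Q,L_i]$ kill all eigenfunctions, so their
expansions (1) vanish. Since $\hat Q(\lambda)$ has generically simple spectrum,
the ring has rank one. The theorem is proved.
\smallskip

{\sc Remark 2}. The condition on axes cannot be dropped. For example, $dx_1$ is
an axis for the pair $\partial_1^2+\cos2\pi x_1$, $\partial_2$, and the Mathieu
operator is not finite-gap.

\bigskip
\begin{center}
{\bf Appendix}
\end{center}

We give two examples, both taken from the list in \cite{G}. Let $u_j(x_j)$,
$j=1,2$, be local solutions of the first Painlev\'e equation $u''+3u^2=4x$. Put
$$
H_j=\partial_j^2+u_j,\qquad
K_j=\partial_j^3+\tfrac32u_j\partial_j+\tfrac34u_j' .
$$
Then $[K_j,H_j]=\frac14(u_j'''+6u_ju_j')=1$. So the operators
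$$
L_1=H_1+2H_2,\qquad L_2=2K_1-K_2
$$
commute. Their symbols $\xi_1^2+2\xi_2^2$ and $2\xi_1^3-\xi_2^3$ are elliptic.
A linear map preserving the cubic preserves its Hessian $\xi_1\xi_2$ up to a
factor, so it is diagonal or antidiagonal. If it also preserves the quadric, it
is the identity. Thus there are no axes. In this example corollary 1 reduces to
the classical meromorphy of the first Painlev\'e transcendent.

For the second example take the variable symbols
$$
p_1=\xi_1^2+\xi_2^2,\qquad p_2=(x_1\xi_2-x_2\xi_1)\,\xi_1^2 .
$$
They are elliptic on $M=\{x_1^2+x_2^2\ne0\}$. The only axes are the multiples
of $dx_2$ on the line $x_1=0$ and of $dx_1$ on the line $x_2=0$. Neither is
conormal to its line. So there are axes but no walls, and corollary 1 applies
on all of $M$. Among the potentials with these symbols are those built from the
fourth Painlev\'e transcendent.
\smallskip

{\bf Problem.} For constant symbols without axes, describe the points $W$ of
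the Sato Grassmannian which occur in theorem 2. Is the entire function $\tau$
always of finite order?

\end{document}
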